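# A Counterexample to the Strong Dichotomy Conjecture for Graph Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refute the Strong Dichotomy Conjecture for graph covers, assuming P ≠ NP. A graph covers a graph $H$ if it has a map to $H$ that is bijective around every vertex. Both graphs may have loops, multiple edges and semi-edges. The conjecture of Bok, Fiala, Jedličková, Kratochvíl and Rzążewski says that, for every $H$, deciding whether a graph covers $H$ is either polynomial for all inputs or NP-complete for simple inputs. We give a 12-vertex graph for which the problem is NP-complete, yet polynomial for simple inputs. We then prove that, for connected $H$, semi-edges in the input are the only possible cause of such a gap, and that no gap exists in the list version. We also answer a question of Kratochvíl, recorded in 2011, with a simple planar graph whose covering problem is NP-complete, yet polynomial for planar inputs.

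## 1 Introduction

A covering projection is a map between graphs that looks like an isomorphism from the viewpoint of any single vertex. Such maps are the discrete form of covering spaces in topology. They are used to construct symmetric graphs, and they limit what anonymous processors can compute, since a processor cannot tell its network from a cover of it [2].

Following current practice, we allow loops, multiple edges and *semi-edges*, which are edges with only one end. A graph with none of these is *simple*. Semi-edges let covers express familiar notions. For example, a simple cubic graph is 3-edge-colorable exactly when it covers the one-vertex graph with three semi-edges.

**The covering problem $H$-Cover:** For a fixed connected graph $H$ and an input graph $G$, decide whether $G$ covers $H$.

Abello, Fellows and Stillwell [1] asked in 1991 how the complexity of this problem depends on $H$. It is NP-complete for every simple regular $H$ of degree at least three [14, 9]. Targets with semi-edges were first studied in [5], which classifies those with at most two vertices. In all hard cases found, hardness persisted for simple inputs. This led to the following conjecture, whose authors also expected it to hold for the list version of the problem.

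**Strong Dichotomy Conjecture [7]:** For every $H$, the problem $H$-Cover is polynomial for arbitrary inputs or NP-complete for simple inputs.

The conjecture has been proved for targets whose degree partition has blocks of size at most two [8], and for trees made regular by adding semi-edges [6]. The list version has been proved for cubic targets [7].

A related question concerns planar inputs. Kratochvíl asked whether an NP-complete covering problem can become polynomial on planar inputs when $H$ does have a planar cover. With semi-edges, 3-edge-coloring is such a problem by the Four Color Theorem, but the question is about ordinary graphs. Bílka, Jirásek, Klavík, Tancer and Volec [4] showed that it does not happen for $K_4$, $K_5$, $K_6$ and several other targets. The conjecture that it never happens is listed as open in [6].

We show that both conjectures fail unless P = NP, and we identify the cause of the first failure.

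**Theorem:**

1. There is a graph $H$ with 12 vertices such that $H$-Cover is NP-complete, but polynomial for simple inputs.
2. For every connected $H$, inputs without semi-edges reduce in polynomial time to simple inputs of any prescribed girth. In the list version, all inputs do.
3. There is a simple planar graph $H$ such that $H$-Cover is NP-complete, but polynomial for planar inputs.

Our use of replicas and the term Copy Gadget come from Gilboa's classification of public goods games [10], where every vertex also obeys one fixed rule about its neighborhood. There, a small graph with no equilibrium is turned into a gadget that forces a value on a vertex, and copy gadgets and replicas of the input carry values around.

For covers, the forcing gadgets are graphs that fail to cover some part of $H$, like the generalized snarks of [13]. Both counterexamples work by controlling which forcing gadgets a class of inputs contains. In the first, simple graphs contain so few that they can express only linear equations. In the second, planar graphs contain so many that no choice is left.

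Several other ingredients are borrowed. The restrictions imposed by odd cycles and by paths with semi-edges appear in the algorithm of [8], where they cause no hardness. Our Copy Gadget starts from a *multicover*, introduced for regular targets in [14] and extended in [7]. We build it by gluing in the style of Leighton [16] and by a voltage lift [11]. Its analysis uses the elementary theory of two projections [12]. Colored arcs are encoded by marked paths as in [15].

We do not classify the targets whose covering problem is polynomial. We also leave open whether the gap for planar inputs can occur for a simple regular target.

Section 2 gives the definitions. Sections 3, 4 and 5 prove the three parts of the theorem in order, and can be read independently.

## 2 Model and Definitions

**Definition 1.** A *graph* consists of finite sets of *vertices* and *darts*, a *tail* $t(e)$ for every dart $e$, and an involution $e\mapsto\bar e$ on the darts. The *head* of $e$ is $h(e)=t(\bar e)$. A set $\{e,\bar e\}$ is an *edge*. It is a *semi-edge* if $e=\bar e$, and a *loop* if $e\ne\bar e$ and $t(e)=h(e)$. The *star* of a vertex is the set of darts with that tail, and its size is the *degree*.

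Loops and pairs of parallel edges count as cycles of lengths one and two.

**Definition 2.** A *cover* $f:G\to H$ maps vertices to vertices and darts to darts. It maps the star of each vertex $v$ bijectively onto the star of $f(v)$, and it satisfies $f(\bar e)=\overline{f(e)}$ for every dart $e$.

In List-$H$-Cover, every vertex and every edge of the input comes with a list of allowed images. Both problems are in NP.

An ordinary edge may be mapped to a semi-edge, but a semi-edge can only be mapped to a semi-edge. If $H$ is connected, all its vertices have equally many preimages, since the preimage of an edge between two vertices matches their preimages.

**Definition 3.** The *blocks* of $H$ form the coarsest partition of its vertices in which any two vertices of one part have equally many darts into each part. A *typing* of $G$ assigns a block to every vertex, so that a vertex assigned to $Y$ has as many darts into each block as the vertices of $Y$ have in $H$. The *class* of a dart is the ordered pair of blocks of its tail and head.

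For a class $c$, we write $\bar c$ for the reversed class and $D_c$ for the set of $c$-darts of $H$. Note that $|D_c|=|D_{\bar c}|$. The following fact is standard.

**Lemma 1.** *A graph has at most one typing, which can be found in polynomial time. If $G$ covers $H$, then $G$ has a typing and every cover preserves blocks and classes.*

*Proof.* Run color refinement on the disjoint union of $G$ and $H$: start with one color, and repeatedly split colors according to the numbers of darts into each color. On $H$ this produces the blocks. By induction on the rounds, $v$ and $f(v)$ have the same color for every cover $f$. Likewise, under any typing, $v$ has the color of its assigned block. Conversely, if every final color occurs in $H$, the final coloring is a typing. ∎

Our algorithms therefore reject inputs that have no typing, and we work with *typed* graphs from now on.

## 3 Hardness Caused by Semi-Edges

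This section presents the counterexample to the Strong Dichotomy Conjecture. Let
$$Z=\{000,011,101,110\}\subseteq\mathbb F_2^3,$$
and let $d_i$ be the nonzero vector of $Z$ whose $i$-th coordinate is $0$.

**Definition 4.** A *Clause Gadget* has the four vertices of $Z$ and six *ports* $(i,b)$, where $i\in\{1,2,3\}$ and $b\in\{0,1\}$. Each $z\in Z$ is adjacent to the ports $(i,z[i])$ for $i=1,2,3$.

The *Parity Graph* is obtained from a Clause Gadget by adding:

- the edges $(1,b)(2,b)$ and $(2,b)(3,b)$, for both values of $b$;
- a leaf at each of $(3,0)$ and $(3,1)$;
- a loop at $000$, and two semi-edges at each other vertex of $Z$.

The Parity Graph has 12 vertices. Its blocks are $Z$, the sets $B_i=\{(i,0),(i,1)\}$, and the pair of leaves. Indeed, this partition has the required regularity, and its parts are distinguished by degree and by adjacency to a leaf. The two neighbors of a port $(i,b)$ in $Z$ differ by $d_i$.

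**Theorem 1.** *Let $H$ be the Parity Graph. Then $H$-Cover is solvable in polynomial time for inputs without semi-edges. It is NP-complete for inputs that have no loops, no multiple edges, and at most one semi-edge at each vertex.*

The intuition is that all constraints between different blocks are linear over $\mathbb F_2$. Inside $Z$, an odd cycle forces the value $000$, which is again linear. A semi-edge forces a value *other than* $000$, which is not linear, and no graph without semi-edges can take its place.

A connected graph in which all degrees are two is either a cycle or an *open path*, meaning a path with a semi-edge at each end. These are our forcing gadgets.

**Lemma 2.** *Among these graphs, exactly the cycles cover a vertex with one loop. Exactly the even cycles and the open paths cover a vertex with two semi-edges.*

*Proof.* Orienting a cycle gives a cover of the loop, and a semi-edge cannot be mapped to a loop. A cover of two semi-edges is the same as a proper 2-coloring of the edges, including the semi-edges. ∎

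For a typed graph $G$, let $G[Z]$ be the subgraph induced by the block $Z$. All its degrees are two.

**Lemma 3.** *A typed graph $G$ covers the Parity Graph if and only if we can assign a vector $z_v\in Z$ to each vertex $v$ of $G[Z]$, and a bit $x_u$ to every other vertex $u$, so that:*

- *(a) $z_v[i]=x_u$ whenever $v$ in block $Z$ is adjacent to $u$ in block $B_i$;*
- *(b) $z_v+z_{v'}=d_i$ whenever $v,v'$ are the heads of the two darts from a vertex in block $B_i$ into block $Z$;*
- *(c) adjacent vertices of $G[Z]$ have equal vectors, and adjacent vertices outside $G[Z]$ have equal bits;*
- *(d) $z_v=000$ whenever $v$ lies on an odd cycle of $G[Z]$;*
- *(e) $z_v\ne000$ whenever $v$ lies on an open path of $G[Z]$.*

*Proof.* An assignment is the same as a vertex map that preserves blocks, where a leaf of $H$ is named by the bit of its neighbor. Conditions (a) and (c) say that the ends of every edge are mapped to the ends of an edge.

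For an edge between different blocks, the image edge is then unique. A vertex has at most one dart into each other block, except that a vertex of $B_i$ has two darts into $Z$. Hence the map is locally bijective on darts between different blocks exactly when (b) holds.

By (c), each component of $G[Z]$ is mapped to a single vertex. By Lemma 2, its darts can be mapped correctly exactly when (d) and (e) hold. ∎

**Lemma 4.** *On a Clause Gadget, conditions (a) and (b) have exactly four solutions, one for each $a\in Z$. In the solution with state $a$, the vertex $z$ receives $z+a$ and the port $(i,b)$ receives $b+a[i]$.*

*Proof.* Let $a$ be the vector assigned to $000$. The vertices $000$ and $d_i$ share the port $(i,0)$, so by (b) the vertex $d_i$ receives $d_i+a$. Condition (a) then determines the ports. Conversely, each such assignment satisfies (a) and (b). ∎

*Proof (Theorem 1).* If $G$ has no semi-edges, condition (e) is empty. Conditions (a)–(d) and the requirements $z_v\in Z$ are linear equations over $\mathbb F_2$, so Gaussian elimination decides the problem.

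For hardness we reduce from Positive One-In-Three SAT, which is NP-complete [18]. Each clause is a triple of unnegated variables, exactly one of which must be true. We encode *true* by the bit $0$. The satisfying triples are then exactly the nonzero vectors of $Z$.

For each clause, take three Clause Gadgets, one for each cyclic rotation of the clause. An occurrence $o$ of a variable in this clause stands in position $i$ in exactly one of the rotations. Let $o_{i,b}$ be the port $(i,b)$ of the corresponding gadget.

Order the occurrences of each variable cyclically, and let $o^+$ be the successor of $o$. For every $o$, add the edges
$$o_{1,0}\,o_{2,0},\qquad o^+_{1,1}\,o_{2,1},\qquad o_{2,0}\,o_{3,0},\qquad o_{2,1}\,o_{3,1},$$
and attach a leaf to each of $o_{3,0}$ and $o_{3,1}$.

Now take four replicas of the graph built so far. In every Clause Gadget, join the four replicas of the vertex $000$ by an open path, and join the four replicas of each other vertex of $Z$ by a 4-cycle. The resulting graph $G$ is typed and has the form required by the theorem.

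We apply Lemma 3. By Lemma 4, a solution of (a) and (b) is a choice of a state for every Clause Gadget. Inside $G[Z]$, condition (c) says that the four replicas of a gadget have the same state.

Write $a(o,i)$ for the $i$-th coordinate of the state of the gadget containing $o_{i,0}$. The rest of condition (c) determines the leaves and says that
$$a(o,1)=a(o,2)=a(o,3)=a(o^+,1)\qquad\text{for every }o.$$
Equivalently, all coordinates belonging to the same variable are equal. Condition (d) is empty, and (e) says that every state is nonzero. Thus the solutions correspond exactly to the satisfying assignments. ∎

If P = NP, the conjecture holds trivially. Theorem 1 therefore gives the following.

**Corollary 1.** *The Strong Dichotomy Conjecture holds if and only if P = NP.*

## 4 Hardness Transfers to Simple Inputs

We now show that loops, multiple edges and short cycles in the input never make the problem harder.

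**Theorem 2.** *Fix a connected graph $H$ and an integer $\ell\ge3$.*

1. *$H$-Cover for inputs without semi-edges reduces in polynomial time to $H$-Cover for simple inputs of girth at least $\ell$.*
2. *List-$H$-Cover for arbitrary inputs reduces in polynomial time to List-$H$-Cover for simple inputs of girth at least $\ell$.*

The plan is to cut an edge of the input, cut an edge of a fixed graph of large girth, and reconnect the four ends crosswise. The difficulty is to guarantee that the two halves of the original edge still receive matching images. Section 4.1 constructs a gadget with this guarantee, and Section 4.2 applies it.

### 4.1 The Copy Gadget

A walk $e_1,e_2,\dots$ is *non-backtracking* if $e_{i+1}\ne\bar e_i$ for all $i$. Whether a dart can be followed by a dart of a given class depends only on the two classes. Consequently, the following definition does not depend on the typed graph in which it is tested.

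**Definition 5.** A class $c$ is *essential* if both $c$-darts and $\bar c$-darts begin arbitrarily long non-backtracking walks.

Every edge on a cycle has an essential class.

**Definition 6.** A *Copy Gadget* for a class $c$ is a simple typed graph $W$ of girth at least $\ell$, with a $c$-dart $\lambda$, such that:

- (i) every $\delta\in D_c$ is the image of $\lambda$ under some cover $W\to H$;
- (ii) if a class-preserving map $f:W\to H$ meets all requirements of a cover except possibly $f(\bar\lambda)=\overline{f(\lambda)}$, then it meets this requirement too.

We first obtain property (i).

**Lemma 5.** *For every class $c$ there is a simple typed graph $A$, of girth greater than $\max\{\ell,|V(H)|\}$, with a $c$-dart $e_0$ that can be mapped to any dart of $D_c$ by a cover $A\to H$.*

*Proof.* Let $r=|D_c|$. For each block $Y$, fix a model star with the appropriate number of darts of each class. A *pattern* is a class-preserving bijection from the model star onto the star of a vertex of $Y$. A *tile* is a copy of the model star together with an $r$-tuple of patterns. Each dart of a tile is labeled by the tuple of its $r$ images.

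For each block $Y$, take $N|Y|$ tiles, using every tuple of patterns equally often. Choose $N$ so that each tuple is used an even number of times.

A uniformly random pattern sends a fixed model dart of class $d$ to a uniformly random dart of $D_d$. There are $N|D_d|$ darts of class $d$ in total, so every label in $D_d^r$ occurs exactly $N|D_d|^{1-r}$ times. This number is even, and it is the same for $\bar d$.

We can therefore pair the darts into edges, pairing each label with its coordinatewise reverse and creating no semi-edges. Each of the $r$ coordinates defines a cover from the resulting graph to $H$. Let $e_0$ be a dart whose label lists all of $D_c$.

Finally, every finite graph without semi-edges has finite covers of arbitrarily large girth, because free groups are residually finite. Pass to such a cover and replace $e_0$ by any preimage. ∎

For a typed graph $G$, let $G-c$ be the result of deleting all darts of classes $c$ and $\bar c$. A component of $G-c$ *carries* the deleted darts whose tails lie in it. A cover $G\to H$ restricts to a cover from each component of $G-c$ onto a component of $H-c$.

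**Lemma 6.** *Let $c$ be essential and let $A$ be as in Lemma 5. Then one of the following holds:*

- *(α) no component of $A-c$ carries exactly one $c$-dart, and none carries exactly one $\bar c$-dart;*
- *(β) $c\ne\bar c$, and every component of $A-c$ and of $H-c$ carries exactly one $c$-dart and exactly one $\bar c$-dart.*

*Proof.* Suppose (α) fails. By symmetry, assume that a component $K$ carries exactly one $c$-dart $e$. Then $t(e)$ is the only vertex of its block in $K$, so any class-preserving cover from $K$ onto a component of $H-c$ is an isomorphism. In particular $K$ has at most $|V(H)|$ vertices. By the girth of $A$, it is a tree.

If $K$ carried no other dart, a non-backtracking walk starting with $\bar e$ could never leave this tree, and $c$ would not be essential. Hence $c\ne\bar c$, and $K$ carries $k\ge1$ darts of class $\bar c$.

Since $H$ is connected, each component of $H-c$ contains a vertex from one of the two end blocks of $c$. Both blocks occur in $K$. Starting from such a vertex and extending outward along the tree $K$, we obtain a cover from $K$ onto that component, which must be an isomorphism.

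Every component of $H-c$ thus carries one $c$-dart and $k$ darts of class $\bar c$. As $|D_c|=|D_{\bar c}|$, we get $k=1$. The components of $A-c$ cover these trees and so are isomorphic to them. ∎

The next lemma supplies property (ii) in case (α). Let $\Lambda$ and $\Omega$ be finite sets, each with two partitions, indexed by a *side* $j\in\{1,2\}$. Call the parts of $\Lambda$ *pieces* and the parts of $\Omega$ *cells*. A map $\Lambda\to\Omega$ is *$j$-balanced* if it sends each piece of side $j$ onto a cell of side $j$, hitting all elements of that cell equally often.

**Lemma 7.** *Let $\lambda\in\Lambda$, and assume that:*

- *(A) for every $\delta\in\Omega$, some map $g$ is balanced on both sides and has $g(\lambda)=\delta$;*
- *(B) there are functions $\chi_1,\chi_2:\Lambda\to\mathbb C\setminus\{0\}$ such that $\chi_j$ sums to zero on each piece of side $j$ and is constant on each piece of the other side.*

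*If $f_1$ is 1-balanced, $f_2$ is 2-balanced, and they agree outside $\lambda$, then $f_1(\lambda)=f_2(\lambda)$.*

*Proof.* Let $P_j$ be the orthogonal projection of $\mathbb R^\Omega$ that averages over the cells of side $j$. Write $\mathbf 1_\delta$ for the unit vectors, and put
$$C=P_1P_2-P_2P_1,\qquad q=\mathbf 1_{f_1(\lambda)}-\mathbf 1_{f_2(\lambda)}.$$
We prove that $q=0$ in two steps.

*Step 1: $Cq=0$.* Let $g$ be balanced on both sides. Fix a piece $K$ of side $j$, and let $j'$ be the other side. Let $u$ and $u'$ be the uniform probability vectors on the cells $f_j(K)$ and $g(K)$. For every $\mu\in K$ we have $P_j\mathbf 1_{f_j(\mu)}=u$ and $P_j\mathbf 1_{g(\mu)}=u'$. By balance,
$$\sum_{\mu\in K}\mathbf 1_{f_j(\mu)}=|K|u,\qquad \sum_{\mu\in K}\mathbf 1_{g(\mu)}=|K|u'.$$
It follows that
$$\sum_{\mu\in K}\langle \mathbf 1_{f_j(\mu)},P_jP_{j'}\mathbf 1_{g(\mu)}\rangle
=|K|\langle u,P_{j'}u'\rangle
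=\sum_{\mu\in K}\langle \mathbf 1_{f_j(\mu)},P_{j'}P_j\mathbf 1_{g(\mu)}\rangle .$$
Summing over the pieces gives
$$\sum_{\mu\in\Lambda}\langle\mathbf 1_{f_j(\mu)},C\mathbf 1_{g(\mu)}\rangle=0\qquad(j=1,2).$$
Subtracting these two identities leaves $\langle q,C\mathbf 1_{g(\lambda)}\rangle=0$. By (A), this holds for every value of $g(\lambda)$. Since $C$ is skew-symmetric, $Cq=0$.

*Step 2: $q$ is orthogonal to $\ker C$.* The identity $CP_j=(I-P_j)C$ shows that $\ker C$ is invariant under both projections. They commute on it, so it is spanned by common eigenvectors. Let $\varphi$ be one, with $P_j\varphi=\varepsilon_j\varphi$ and $\varepsilon_j\in\{0,1\}$. Put $\chi=\chi_1^{\varepsilon_1}\chi_2^{\varepsilon_2}$, and consider a piece $K$ of side $j$.

- If $\varepsilon_j=1$, then $\varphi\circ f_j$ is constant on $K$, and $\chi$ sums to zero on $K$.
- If $\varepsilon_j=0$, then $\chi$ is constant on $K$, and $\varphi\circ f_j$ sums to zero on $K$.

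Hence $\sum_{\mu\in\Lambda}\chi(\mu)\varphi(f_j(\mu))=0$ for $j=1,2$. Subtracting gives $\chi(\lambda)\langle\varphi,q\rangle=0$, and $\chi(\lambda)\ne0$.

The two steps together give $q=0$. ∎

**Lemma 8.** *Every essential class has a Copy Gadget.*

*Proof.* Take $A$ and $e_0$ from Lemma 5, and distinguish the cases of Lemma 6.

*Case (β).* Let $W=A$ and $\lambda=e_0$, so that (i) holds. For a $c$-dart $e$ of $A$ or $H$, let $\nu(e)$ be the unique $c$-dart carried by the component containing $h(e)$. Then $\nu$ permutes the $c$-darts, and on $D_c$ it is a single cycle because $H$ is connected. Covers commute with $\nu$, so the length $n$ of the orbit of $\lambda$ is a multiple of $|D_c|$.

Let $f$ be as in (ii), and put $\delta=\overline{f(\bar\lambda)}$. Following the orbit gives $f(\nu^i(\lambda))=\nu^i(\delta)$ for $i=1,\dots,n$. For $i=n$ this reads $f(\lambda)=\delta$, as required.

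*Case (α).* Let $M$ be the set of darts of $A$ of class $c$ or $\bar c$, and let $\Gamma=\mathbb Z_6^M$, with unit vectors $1_\mu$. The vertex set of $W$ is $V(A)\times\{1,2\}\times\Gamma$. Put a copy of $A-c$ on each layer $V(A)\times\{j\}\times\{s\}$. For every $\mu\in M$ and $s\in\Gamma$, add an edge whose dart $(\mu,s)$ goes
$$\text{from }(t(\mu),1,s)\text{ to }(h(\mu),2,s+1_\mu).$$
Projection to $A$ is a cover. Hence $W$ is simple and typed, has the required girth, and satisfies (i) with $\lambda=(e_0,0)$.

To apply Lemma 7, let $\Omega=D_c$, and let $\Lambda$ consist of the darts $(\mu,s)$ with $\mu$ of class $c$. On side 1, group the darts of $\Lambda$ by the component of $W-c$ containing their tail. On side 2, group them by the component containing their head. Define the cells of $\Omega$ in the same way, using $H-c$.

Given $f$ as in (ii), define $f_1(e)=f(e)$ and $f_2(e)=\overline{f(\bar e)}$ for $e\in\Lambda$. These maps agree outside $\lambda$.

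The map $f$ restricts to a cover from each component of $W-c$ onto a component of $H-c$, so it hits all vertices of the latter equally often. It is also bijective on the $c$-darts and on the $\bar c$-darts at each vertex. Therefore $f_j$ is $j$-balanced. The same argument shows that a true cover is balanced on both sides, so (A) follows from (i).

It remains to verify (B). Every integer greater than one is a sum of twos and threes. By (α), we can therefore assign sixth roots of unity $z_\mu$ to the $c$-darts of $A$ so that, for each component of $A-c$, the values on the $c$-darts with tail in it sum to zero. Choose roots $w_\mu$ in the same way for heads. Put $z_\mu=w_\mu=1$ on the remaining darts of $M$.

Writing $z^s=\prod_\mu z_\mu^{s_\mu}$, and similarly for $w$, define
$$\chi_1(\mu,s)=z^{\,s+1_\mu},\qquad \chi_2(\mu,s)=w^{-s}.$$
On a piece of side 1, the vector $s$ is fixed. There $\chi_1=z^sz_\mu$ sums to zero and $\chi_2$ is constant. On a piece of side 2, the vector $s'=s+1_\mu$ is fixed. There $\chi_1$ is constant and $\chi_2=w^{-s'}w_\mu$ sums to zero.

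Lemma 7 now gives $f_1(\lambda)=f_2(\lambda)$, which is (ii). ∎

### 4.2 All Connected Targets

*Proof (Theorem 2).* Let $G$ have no semi-edges. If it has no typing, output a fixed no-instance, such as a star whose center has larger degree than every vertex of $H$.

Otherwise, consider each edge $\{e,\bar e\}$ for which the class $c$ of $e$ is essential. Take a new Copy Gadget $(W,\lambda)$ for $c$. Replace the edges $\{e,\bar e\}$ and $\{\lambda,\bar\lambda\}$ by $\{e,\bar\lambda\}$ and $\{\bar e,\lambda\}$, keeping all tails. The resulting graph $G'$ is typed. Its size is linear in that of $G$, since the gadgets depend only on $H$ and $\ell$.

Every edge on a cycle of $G$ has been replaced. A cycle of $G'$ therefore either lies within a gadget, or crosses a gadget between the ends of $\lambda$ along a path of length at least $\ell-1$. Thus $G'$ is simple and has girth at least $\ell$.

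A cover $f:G\to H$ extends to $G'$: by (i), we can map each gadget so that $\lambda$ goes to $f(e)$.

Conversely, let $f:G'\to H$ be a cover. It preserves classes by Lemma 1. For each replaced edge we have $f(\bar\lambda)=\overline{f(e)}$ and $f(\lambda)=\overline{f(\bar e)}$. Property (ii) then gives $f(\bar e)=\overline{f(e)}$, so $f$ restricts to a cover from $G$ to $H$. This proves part 1.

For part 2, first take two replicas of $G$, with the same lists. For every semi-edge, join its two replicas into one ordinary edge, and keep only the semi-edges of $H$ in its list. A solution for $G$ can be used on both replicas. Conversely, a solution for the new graph restricts to a solution on either replica.

The new graph has no semi-edges, so we can apply the construction above. Give the edge $\{e,\bar\lambda\}$ the list of $\{e,\bar e\}$, and leave all other new vertices and edges unrestricted. Both directions of the argument respect these lists. ∎

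If $H$ has no semi-edges, then no input with a semi-edge covers it. We obtain the following.

**Corollary 2.** *For every connected $H$ without semi-edges, $H$-Cover is polynomially equivalent to its restriction to simple inputs. For every connected $H$, the same holds for List-$H$-Cover.*

## 5 Tractability of Planar Inputs

Our last construction makes every part of a planar input a forcing gadget. Consider the following permutations of $[8]=\{1,\dots,8\}$:
$$\pi_1=(1\,2\,3\,4),\qquad \pi_2=(5\,6\,7\,8),\qquad \pi_3=(4\,5),\qquad \pi_4=\mathrm{id}.$$
The first three generate $S_8$. Indeed, conjugating $\pi_3$ by powers of $\pi_1$ and $\pi_2$ gives every transposition $(i\,j)$ with $i\le4<j$.

**Definition 7.** The *Two-Wheel Graph* has the vertices of $[8]$ and a *hub* adjacent to all eight. For every $x\in[8]$ and $k\in\{1,2,3,4\}$, it also has a *$k$-path* $x,p,q,\pi_k(x)$, where $p$ and $q$ are new vertices. We attach $6+2k$ leaves to $p$ and $7+2k$ leaves to $q$. If $\pi_k(x)=x$, the $k$-path closes into a triangle.

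This graph is simple and connected. To see that it is planar, start from two 4-cycles joined by an edge, which form an outerplanar graph, and add the hub. The remaining steps add loops and parallel edges, subdivide edges, and attach leaves.

It also has arbitrarily large connected planar covers. Take several copies, cut the same cycle edge in each, and reconnect the copies in a ring.

**Theorem 3.** *Let $H$ be the Two-Wheel Graph. Then $H$-Cover is NP-complete for simple inputs, and solvable in polynomial time for planar inputs. More generally, it is solvable in time $8^g\,n^{O(1)}$ for inputs of size $n$ and orientable genus $g$.*

The hub has degree 8, and the vertices of $[8]$ have degree 9. The inner vertices of the $k$-paths have degrees $8+2k$ and $9+2k$. The blocks are thus given by the degrees, with the leaves separated according to the degree of their neighbor.

A typed graph $G$ is consequently described by the following data:

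- the set $U$ of its vertices of degree 9;
- four permutations of $U$, also denoted $\pi_1,\dots,\pi_4$, obtained by following the $k$-paths;
- a partition of $U$ into *groups* of eight, given by the neighborhoods of the hubs.

Any such data define a simple typed graph. Call a map $f$ into $[8]$ *equivariant* if $f(\pi_k(u))=\pi_k(f(u))$ for all $u$ and $k$.

**Lemma 9.** *A typed graph $G$ covers the Two-Wheel Graph if and only if some equivariant map $U\to[8]$ is bijective on every group.*

*Proof.* A cover preserves blocks, so it maps $k$-paths to $k$-paths, respecting their direction. It is also bijective around each hub. Its restriction to $U$ is therefore such a map.

Conversely, such a map extends uniquely to the hubs and the $k$-paths. Matching the leaves at each vertex arbitrarily completes it to a cover. ∎

An *orbit* is an orbit of $U$ under the group generated by the four permutations. An equivariant map on an orbit is determined by its value at one element.

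**Lemma 10.** *If an orbit $O$ has two different equivariant maps to $[8]$, then $O$ together with its $k$-paths forms a nonplanar graph.*

*Proof.* Let $f$ and $f'$ be the two maps, and choose $u$ with $f(u)\ne f'(u)$. Since the permutations generate $S_8$, some element of $O$ is mapped to $1$ by $f$ and to $5$ by $f'$. Hence the set
$$S=\{v\in O:\ f(v)\le4,\ f'(v)\ge5\}$$
is nonempty. It is closed under $\pi_1$ and $\pi_2$. On $S$, applying $\pi_1$ rotates the value of $f$ and fixes that of $f'$, while applying $\pi_2$ does the opposite.

Join each $v\in S$ to $\pi_1^{\pm1}(v)$ and $\pi_2^{\pm1}(v)$. These four vertices have different pairs of values, all different from the pair of $v$. We thus obtain a simple 4-regular graph. It is bipartite, since every edge changes the parity of $f+f'$.

This graph has $2|S|$ edges, whereas a simple bipartite planar graph on $|S|\ge3$ vertices has at most $2|S|-4$. So it is nonplanar. The 1-paths and 2-paths on $S$ form a subdivision of it. ∎

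*Proof (Theorem 3).* For each orbit, find all equivariant maps by trying the eight values at one element and propagating. Reject if some orbit has none.

If $G$ is planar, Lemma 10 leaves exactly one map for each orbit, and we only need to check the groups. For general $G$, the subgraphs in Lemma 10 are vertex-disjoint, and the genus of a disjoint union is the sum of the genera [3]. Hence at most $g$ orbits have more than one map, and we can try all of the at most $8^g$ combinations.

For hardness, we reduce from deciding whether a simple 8-regular graph $F$ has a proper edge coloring with eight colors, which is NP-complete [17]. Let
$$U=\{(e,w,\sigma):\ e\in E(F),\ w\text{ an end of }e,\ \sigma\in S_8\}.$$
For $k\le3$, put $\pi_k(e,w,\sigma)=(e,w,\pi_k\sigma)$. Let $\pi_4$ replace $w$ by the other end of $e$. For each pair $(w,\sigma)$, the eight triples $(e,w,\sigma)$ form a group. These data define a simple graph of size linear in that of $F$.

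Since $\pi_1,\pi_2,\pi_3$ generate $S_8$ and $\pi_4$ acts trivially on $[8]$, the equivariant maps are exactly those of the form
$$f(e,w,\sigma)=\sigma(\kappa(e)),\qquad \kappa:E(F)\to[8].$$
Such a map is bijective on the group of $(w,\sigma)$ exactly when the eight edges at $w$ have different colors under $\kappa$. By Lemma 9, the constructed graph covers $H$ if and only if $F$ has a proper edge coloring with eight colors. ∎
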